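\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\com}[3]{[#1,{}_{#2}\,#3]}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

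\title{Composition factors in topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Schreier and Jordan--H\"older fail for topological groups in their classical form. We show that both hold in every Hausdorff group, for series of closed subnormal subgroups with operators, once abelian factors are set aside and isomorphism is replaced by the existence of a common dense subnormal subgroup. This extends the refinement theorem of Reid and Wesolek, which concerns a non-abelian chief factor and a normal series of a Polish group.

We also prove a converse to their trichotomy for topologically characteristically simple Polish groups, by determining exactly which posets of minimally covered chief blocks occur. Finally, we characterize the posets that embed in the poset of chief blocks of a Polish group and show that the free group of rank two is universal. This answers a question of Reid and Wesolek.
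\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A series in a topological group is a finite chain of closed subgroups, each normal in the next, that runs from the trivial subgroup to the whole group. In a discrete group, any two series have refinements with isomorphic factors. The proof uses products of subgroups, and in a topological group these need not be closed. Gl\"ockner and Willis \cite[\S2]{GW} observed that the classical theorem survives in $\sigma$-compact locally compact groups in which the relevant products are closed, and they verified this condition for totally disconnected contraction groups. Jordan--H\"older theorems for compact groups appear in \cite{W14,BN}.

Reid and Wesolek \cite{RW} obtained a refinement theorem with no assumption on products. Recall that a chief factor of $G$ is a quotient $K/L$ of closed normal subgroups $L<K$ with no closed normal subgroup of $G$ strictly between them. Two normal factors $K_1/L_1$ and $K_2/L_2$ are \textbf{associated} if
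\[
\ol{K_1L_2}=\ol{K_2L_1},\qquad K_1\cap\ol{L_1L_2}=L_1,\qquad K_2\cap\ol{L_1L_2}=L_2.
\]
By \cite[Theorem~1.14]{RW}, if $K/L$ is a non-abelian chief factor of a Polish group, then a chief factor associated to $K/L$ can be inserted in exactly one step of any given series of closed normal subgroups.

We remove three restrictions from this theorem. The group can be any Hausdorff group, the series need only be subnormal, and we compare two arbitrary series, so that no factor is assumed to be irreducible. We then turn to the trichotomy of \cite{RW} and determine the posets that occur in it.

\subsection{Refinement of series}

Let $G$ be a topological group and let $\Omega$ be a group acting on $G$ by topological automorphisms.

\begin{defn}
A subgroup of $G$ is \textbf{admissible} if it is closed, subnormal and $\Omega$-invariant. An \textbf{$\Omega$-factor} is a quotient $K/L$ of admissible subgroups $L\normal K$, and an \textbf{$\Omega$-series} is a chain $\triv=G_0\normal\dots\normal G_n=G$ of admissible subgroups. A non-trivial $\Omega$-factor is an \textbf{$\Omega$-composition factor} if it has no proper non-trivial closed $\Omega$-invariant normal subgroup. An \textbf{$\Omega$-composition series} is an $\Omega$-series all of whose factors are of this kind.
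\end{defn}

When $\Omega$ is trivial, the $\Omega$-composition factors are the topologically simple subnormal factors. When $\Omega=G$ acts by conjugation, they are the chief factors.

The closed subgroups $\ol{L_1L_2}$ and $\ol{K_1L_2}$ used to define association are not available for subnormal factors. We use the dual equations instead.

\begin{defn}
Two $\Omega$-factors $K_1/L_1$ and $K_2/L_2$ are \textbf{linked} if
\[
K_1\cap L_2=K_2\cap L_1,\qquad \ol{(K_1\cap K_2)L_1}=K_1,\qquad \ol{(K_1\cap K_2)L_2}=K_2.
\]
\end{defn}

In this situation $(K_1\cap K_2)/(L_1\cap L_2)$ maps into both factors by continuous $\Omega$-equivariant injections with dense subnormal image. For discrete groups this is the relation produced by the Zassenhaus lemma; the name is used for finite groups in \cite{BT}. Our main result is the following.

\begin{thm}[See Theorem~\ref{thm:schreier}]\label{intro:schreier}
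Any two $\Omega$-series of a topological group have refinements whose non-abelian factors are in bijection, in such a way that corresponding factors are linked.
\end{thm}

The precise statement pairs the factors of the usual Schreier refinements after a nilpotent piece has been removed from each. The class of this piece is bounded by the subnormal defects, and the piece is trivial when the products involved are closed. For normal series the paired factors can be taken to be associated as well, and the series may be ascending of any ordinal length (Theorem~\ref{thm:ascending}).

For irreducible factors we obtain a uniqueness statement.

\begin{thm}[See \S\ref{sec:JH}]\label{intro:JH}
Let $G$ be a topological group.
\begin{enumerate}[(1)]
\item Being linked is an equivalence relation on non-abelian $\Omega$-composition factors. On non-abelian chief factors it coincides with association.
\item Given a non-abelian $\Omega$-composition factor $K/L$ and an $\Omega$-series $(G_i)$, there is exactly one $i$ for which some $\Omega$-composition factor $A/B$ with $G_i\le B<A\le G_{i+1}$ is linked to $K/L$.
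\item Linking defines a bijection between the non-abelian factors of any two $\Omega$-composition series.
\end{enumerate}
\end{thm}

The case of (2) in which $G$ is Polish and $\Omega=G$ is \cite[Theorem~1.14]{RW}. Outside the Polish setting, \cite[Theorem~6.11]{RW} gives only a normal factor $A/B$, since the proof that it can be made chief rests on automatic continuity. Neither the exclusion of abelian factors nor the weakening of isomorphism can be avoided: in \S\ref{sec:example} we give a locally compact Polish group with composition series of lengths two and three whose non-abelian factors cannot be matched by isomorphisms.

\begin{rmk}
Another way to deal with non-closed products is to allow quotients by non-closed Polishable subgroups; Lupini \cite{L} identifies the resulting category with the exact completion of the category of Polish groups. All factors in the present article are Hausdorff groups.
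\end{rmk}

\subsection{Chief blocks and the trichotomy}

The following notions are from \cite{RW}. A \textbf{chief block} of $G$ is an association class of non-abelian chief factors. All members of a block $\mf a$ have the same centralizer $\CC_G(\mf a)$, and inclusion of centralizers makes the set $\mf B_G$ of blocks a poset. The block $\mf a$ is \textbf{minimally covered} if there is a least closed normal subgroup not contained in $\CC_G(\mf a)$; these blocks form the subposet $\mf B_G^{\min}$. The trichotomy of \cite{RW} divides topologically characteristically simple groups into those of weak, semisimple and stacking type; we recall it in Theorem~\ref{thm:RW}.

Linked factors cannot be distinguished by these invariants.

\begin{thm}[See \S\ref{sec:invariance}]\label{intro:type}
If $Q_1$ and $Q_2$ are linked $\Omega$-factors of a topological group, then there is an order isomorphism $\mf B_{Q_1}\to\mf B_{Q_2}$ carrying $\mf B^{\min}_{Q_1}$ onto $\mf B^{\min}_{Q_2}$. In particular, linked $\Omega$-composition factors have the same type.
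\end{thm}

For non-abelian chief factors of Polish groups, the last assertion is \cite[Theorem~1.19]{RW}. We next show that a Polish group has only countably many minimally covered blocks, and that this is the only restriction on $\mf B_G^{\min}$ beyond the trichotomy.

\begin{thm}[See \S\ref{sec:converse}]\label{intro:converse}
The following are equivalent for a poset $P$.
\begin{enumerate}[(1)]
\item $P\cong\mf B_G^{\min}$ for some topologically characteristically simple Polish group $G$.
\item $P$ is countable, and for all $p,q\in P$ there is $\alpha\in\Aut(P)$ with $\alpha(p)\le q$.
\item $P\cong\mf B_W=\mf B_W^{\min}$ for some countable characteristically simple discrete group $W$.
\end{enumerate}
\end{thm}

Reid and Wesolek ask in \cite[Remark~8.5]{RW} whether the poset of chief blocks of the free group $F_\omega$, or of a surjectively universal Polish group, has universality properties, and in particular whether it contains every countable poset. We determine its subposets. An embedding of posets is required to preserve and reflect the order.

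\begin{thm}[See \S\ref{sec:universal}]\label{intro:universal}
The following are equivalent for a poset $P$.
\begin{enumerate}[(1)]
\item $P$ embeds in $\mf B_G$ for some Polish group $G$.
\item $P$ embeds in $(\mc P(\Nb),\subseteq)$ and is a countable union of antichains.
\item $P$ embeds in $\mf B_{F_2}$, where $F_2$ is the discrete free group of rank two.
\end{enumerate}
\end{thm}

Thus $\mf B_{F_2}$ contains every countable poset and a copy of $\mf B_G$ for every Polish group $G$, but no uncountable chain. The same holds for any Polish group with $F_2$ as a quotient, which includes both groups in the question.

\begin{rmk}
The constructions for the last two theorems start from the wreath products over ordered sets of Hall \cite{H62} and Silcock \cite{S}. Realizing a countable poset is within reach of that work and of \cite{RTW}. The new points are the restrictions in Proposition~\ref{prop:countable}, and the realization of every uncountable poset that they permit inside the block poset of a countable group.
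\end{rmk}

\section{Preliminaries}

Topological groups are assumed to be Hausdorff. We write $\Norm(G)$ for the set of closed normal subgroups of $G$, and $[a,b]:=aba\inv b\inv$. For subgroups $A$ and $B$, put $\com{A}{0}{B}:=A$ and $\com{A}{k+1}{B}:=[\com{A}{k}{B},B]$. A group is \textbf{topologically perfect} if its commutator subgroup is dense.

A subgroup has \textbf{defect} at most $d$ in $G$ if it is joined to $G$ by a chain of $d$ normal inclusions; we always take $d\ge1$. This property passes to closures and intersections. The successive closed normal closures of an admissible subgroup are $\Omega$-invariant and reach that subgroup in finitely many steps. Hence an $\Omega$-invariant subnormal subgroup of an $\Omega$-composition factor is either trivial or dense. A non-abelian $\Omega$-composition factor is centerless and topologically perfect.

\subsection{Commutators}

\begin{lem}\label{lem:basic}
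Let $A$ and $B$ be subgroups of a topological group $G$ and let $d\ge 1$.
\begin{enumerate}[(1)]
\item $\com{\ol A}{d}{\ol B}\le\ol{\com AdB}$. In particular, if $G$ is topologically perfect and $A$ and $B$ are dense, then $\com AdB$ is dense.
\item If $B$ has defect at most $d$ and normalizes $A$, then $\com AdB\le A\cap B$.
\item If $G$ is centerless and $\com AdG=\triv$, then $A=\triv$.
\item If $B$ is topologically perfect and $\com AdB=\triv$, then $[A,B]=\triv$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from continuity of the commutator map, and (2) and (3) follow from the definitions by induction. For (4), the three subgroups lemma shows that $[[Y,B],B]=\triv$ implies $[Y,[B,B]]=\triv$, and hence $[Y,B]=\triv$. Apply this $d-1$ times.
\end{proof}

The next estimate controls the elements that appear when a product is closed up. It takes the place of both the modular law and the automatic continuity arguments of \cite{RW}.

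\begin{lem}\label{lem:key}
Let $D$ and $U$ be subgroups of a topological group such that $D$ normalizes $U$, and let $V\normal D$. Then for all $k\ge0$,
\[
\com{\ol{UV}}{k}{D}\le\ol{\com UkD\,\com VkD}.
\]
\end{lem}

\begin{proof}
The group $[U,D]$ is normalized by $D$, and $[V,D]\normal D$. For $u\in U$, $v\in V$ and $x\in D$, we have $[vu,x]=v[u,x]v\inv[v,x]\in[U,D][V,D]$. The case $k=1$ follows by continuity. The pair $[U,D]$, $[V,D]$ satisfies the same hypotheses as $U$, $V$, so the general case follows by induction.
\end{proof}

\subsection{Internal compressions}

Extending the terminology of \cite{RW} to $\Omega$-factors, we call $K/L$ an \textbf{internal compression} of $D/E$ if $K=\ol{DL}$ and $E=D\cap L$. A factor is linked to each of its internal compressions, and two linked factors are both internal compressions of $(K_1\cap K_2)/(L_1\cap L_2)$. In particular, if one of two linked factors is abelian, then so is the other.

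\begin{notation}\label{not:compression}
Suppose that $Q:=K/L$ is an internal compression of $H:=D/E$, and that $D$ has defect at most $d$ in $G$. We regard $H$ as a dense subgroup of $Q$ that carries its own finer topology. For $X\in\Norm(H)$, let $X^+\in\Norm(Q)$ be the closure of $X$ in $Q$. For $Y\in\Norm(Q)$, let $Y^-:=Y\cap H\in\Norm(H)$.
\end{notation}

\begin{lem}\label{lem:compression}
For all $X\in\Norm(H)$ and $Y\in\Norm(Q)$, we have
\[
\com{X^+}{d}{H}\le X\qquad\text{and}\qquad\com YdQ\le(Y^-)^+.
\]
\end{lem}

\begin{proof}
Write $X=V/E$, so that $X^+=\ol{LV}/L$. Since $\com LdD\le L\cap D=E$, Lemma~\ref{lem:key} gives $\com{\ol{LV}}{d}{D}\le\ol{EV}=V$. This is the first inclusion. Taking $X=H$ shows that $\com YdH\le Y^-$, and the second inclusion follows from Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{rmk}
The map $H\to Q$ is a composite of $d$ \textbf{normal compressions}, that is, continuous injective homomorphisms with dense normal image. Indeed, put $K_j:=\ol{D\com LjD}$. Then $K_0=K$, $K_d=D$ and $K_{j+1}\normal K_j$, and $D(K_j\cap L)$ is dense in $K_j$, so the factors $K_j/(K_j\cap L)$ give the factorization. For example, it follows from \cite[Theorem~1.2]{RWLC} that linked factors of a totally disconnected locally compact Polish group agree in amenability and in decomposition rank.
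\end{rmk}

\subsection{Chief blocks}

We use two results of Reid and Wesolek, both proved for arbitrary topological groups.

\begin{thm}[{\cite[Propositions~6.8 and 7.19, Theorem~9.16]{RW}}]\label{thm:RW}
Let $G$ be a topological group.
\begin{enumerate}[(1)]
\item Two non-abelian chief factors of $G$ are associated if and only if they have the same centralizer.
\item If $G$ is non-trivial and topologically characteristically simple, then exactly one of the following holds.
\begin{enumerate}[(a)]
\item \textup{(Weak type)} $\mf B_G^{\min}$ is empty.
\item \textup{(Semisimple type)} $G$ is topologically generated by non-abelian topologically simple closed normal subgroups. In this case $\mf B_G^{\min}$ is a non-empty antichain on which $\Aut(G)$ acts transitively.
\item \textup{(Stacking type)} $\mf B_G^{\min}$ is non-empty, and for all $\mf a,\mf b\in\mf B_G^{\min}$ some $\psi\in\Aut(G)$ satisfies $\psi.\mf a<\mf b$.
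\end{enumerate}
\end{enumerate}
\end{thm}

Note that the type is determined by the poset $\mf B_G^{\min}$.

Let $\mc C(G)$ be the set of those $C\in\Norm(G)$ for which there is a least $M\in\Norm(G)$ properly containing $C$, and $M/C$ is non-abelian. We call $M/C$ the \textbf{monolith} of $G/C$. It is topologically perfect, and $G/C$ is centerless. For Polish groups, the next lemma is essentially \cite[Proposition~7.4]{RW}.

\begin{lem}\label{lem:monolith}
The map $\mf a\mapsto\CC_G(\mf a)$ is an order isomorphism from $\mf B_G$ onto $\mc C(G)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:RW}(1), we need only identify the image. Let $K/L$ be a non-abelian chief factor with centralizer $C$, so that $K\cap C=L$. If $N\in\Norm(G)$ properly contains $C$, then $[N,K]\nleq L$. Thus $N\cap K>L$, and $N\ge K$. Hence $\ol{KC}/C$ is a non-abelian monolith. Conversely, if $C\in\mc C(G)$ has monolith $M/C$, then $\CC_G(M/C)$ contains $C$ but not $M$, so it equals $C$.
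\end{proof}

\section{The refinement theorem}

We follow the outline of Zassenhaus's proof of the classical theorem; see \cite[\S3.1]{R}.

\subsection{A butterfly lemma}

Taking closures enlarges the kernels of the two maps in the Zassenhaus lemma, and it may enlarge them differently. Dividing by both kernels and closing up again can enlarge them further. The point of the next proof is that this process never leaves a fixed term of the upper central series.

\begin{lem}\label{lem:butterfly}
Let $A^*/A$ and $B^*/B$ be $\Omega$-factors of $G$, where $A^*$ and $B^*$ have defect at most $d$. Put $D:=A^*\cap B^*$ and
\[
X:=\ol{A(A^*\cap B)},\quad X^*:=\ol{AD},\qquad Y:=\ol{B(B^*\cap A)},\quad Y^*:=\ol{BD}.
\]
Then there are admissible subgroups $X\le X'\normal X^*$ and $Y\le Y'\normal Y^*$ such that:
\begin{enumerate}[(1)]
\item $X^*/X'$ and $Y^*/Y'$ are linked;
\item $X'/X$ and $Y'/Y$ are nilpotent of class at most $d$;
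\item if $A(A^*\cap B)$ and $B(B^*\cap A)$ are closed, then $X'=X$ and $Y'=Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $D$ has defect at most $d$ and normalizes $A$ and $B$. Let
\[
\mc E:=\{F\in\Norm(D)\mid D\cap\ol{AF}=F=D\cap\ol{BF}\}.
\]
This family contains $D$, is closed under arbitrary intersections and is preserved by $\Omega$. It therefore has a least member $E$, which is $\Omega$-invariant. Set $X':=\ol{AE}$ and $Y':=\ol{BE}$. Since $AE\normal AD$ and $AD$ is subnormal in $A^*$, the groups $X'\normal X^*$ are admissible. The same holds for $X\normal X^*$, and for $Y$, $Y'$ and $Y^*$.

From $D\le X^*\le A^*$ and $D\le Y^*\le B^*$ we obtain $X^*\cap Y^*=D$. Hence $X'\cap Y^*=X'\cap D=E$, and similarly $Y'\cap X^*=E$. As $DX'$ is dense in $X^*$ and $DY'$ is dense in $Y^*$, this proves (1).

Put $E_0:=\ol{(A\cap D)(B\cap D)}$. Then $E_0\le E$, $\ol{AE_0}=X$ and $\ol{BE_0}=Y$. Let $Z/E_0$ be the $d$-th term of the upper central series of $D/E_0$. Thus $Z\in\Norm(D)$, and a subgroup $F\le D$ lies in $Z$ if and only if $\com FdD\le E_0$. By Lemmas~\ref{lem:key} and \ref{lem:basic}(2),
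\[
\com{\ol{AZ}}{d}{D}\le\ol{\com AdD\,\com ZdD}\le\ol{(A\cap D)E_0}=E_0.
\]
Therefore $D\cap\ol{AZ}=Z$. By symmetry $Z\in\mc E$, so $E\le Z$, and $E/E_0$ is nilpotent of class at most $d$. This group has dense image in both $X'/X$ and $Y'/Y$, which proves (2).

Under the hypothesis of (3), the modular law gives
\[
D\cap\ol{AE_0}=D\cap A(B\cap D)=(A\cap D)(B\cap D)\le E_0,
\]
and likewise with $A$ and $B$ exchanged. Hence $E_0\in\mc E$ and $E=E_0$.
\end{proof}

\subsection{Subnormal series}

\begin{thm}\label{thm:schreier}
Let $(A_i)_{i=0}^m$ and $(B_j)_{j=0}^n$ be $\Omega$-series of a topological group, all of whose terms have defect at most $d$. Refine them by the subgroups
\[
A_{i,j}:=\ol{A_i(A_{i+1}\cap B_j)}\qquad\text{and}\qquad B_{j,i}:=\ol{B_j(B_{j+1}\cap A_i)}.
\]
For all $i<m$ and $j<n$, there are admissible subgroups
\[
A_{i,j}\le A'_{i,j}\normal A_{i,j+1}\qquad\text{and}\qquad B_{j,i}\le B'_{j,i}\normal B_{j,i+1}
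\]
such that $A_{i,j+1}/A'_{i,j}$ is linked to $B_{j,i+1}/B'_{j,i}$, while $A'_{i,j}/A_{i,j}$ and $B'_{j,i}/B_{j,i}$ are nilpotent of class at most $d$. The last two factors are trivial if the products defining $A_{i,j}$ and $B_{j,i}$ are closed.
\end{thm}

\begin{proof}
We have $A_{i,0}=A_i$ and $A_{i,n}=A_{i+1}$, and similarly for the second series. Apply Lemma~\ref{lem:butterfly} to $A_{i+1}/A_i$ and $B_{j+1}/B_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:schreier}]
Refine each factor $A'_{i,j}/A_{i,j}$ and $B'_{j,i}/B_{j,i}$ by the closures of the terms of its lower central series. The new terms are admissible and the new factors are abelian. The remaining factors occur in linked pairs, and the members of a pair are both abelian or both non-abelian.
\end{proof}

If $G$ is $\sigma$-compact and locally compact and all the products that occur are closed, then the nilpotent factors vanish, and linked factors are isomorphic by the open mapping theorem. For a group of operators, Theorem~\ref{thm:schreier} thus contains the refinement theorem of \cite[\S2]{GW}.

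\subsection{Ascending normal series}

An \textbf{ascending normal series} of $G$ is a non-decreasing family $(A_\alpha)_{\alpha\le\mu}$ in $\Norm(G)$, indexed by ordinals, such that $A_0=\triv$, $A_\mu=G$ and $A_\lambda=\ol{\bigcup_{\alpha<\lambda}A_\alpha}$ for limit ordinals $\lambda$. For discrete groups, the comparison of such series goes back to Birkhoff \cite{B}.

\begin{thm}\label{thm:ascending}
Any two ascending normal series of a topological group can be refined to ascending normal series whose non-abelian factors are in bijection, in such a way that corresponding factors are both linked and associated.
\end{thm}

\begin{proof}
Call the series $(A_\alpha)$ and $(B_\beta)$, and define $A_{\alpha,\beta}$ and $B_{\beta,\alpha}$ as in Theorem~\ref{thm:schreier}. Fix $\alpha$ and $\beta$, put $D:=A_{\alpha+1}\cap B_{\beta+1}$ and $J:=\ol{A_\alpha B_\beta}$, and set
\[
K_1:=A_{\alpha,\beta+1},\quad L_1:=K_1\cap J,\qquad K_2:=B_{\beta,\alpha+1},\quad L_2:=K_2\cap J.
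\]
Then $K_1\cap K_2=D$, $K_1\cap L_2=D\cap J=K_2\cap L_1$ and $\ol{DL_i}=K_i$, so $K_1/L_1$ and $K_2/L_2$ are linked. They are associated because $\ol{L_1L_2}=J$ and $\ol{K_1L_2}=\ol{DJ}=\ol{K_2L_1}$. Moreover $A_{\alpha,\beta}\le L_1$, and Lemma~\ref{lem:key} gives $[J,A_{\alpha+1}]\le A_{\alpha,\beta}$. Thus $L_1/A_{\alpha,\beta}$ is abelian, and by symmetry so is $L_2/B_{\beta,\alpha}$. Insert all these subgroups in the respective series.

For each limit ordinal $\lambda$, we must also insert $N:=\ol{\bigcup_{\beta<\lambda}A_{\alpha,\beta}}$ below $A_{\alpha,\lambda}$. Since $[B_\beta,A_{\alpha+1}]\le N$ for all $\beta<\lambda$, we have $[B_\lambda,A_{\alpha+1}]\le N$. Hence $A_{\alpha,\lambda}/N$ is abelian. Treating the second series in the same way completes the proof.
\end{proof}

There is no such theorem for descending series: the derived series of $F_2$ has trivial intersection, although $F_2$ has non-abelian simple quotients.

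\section{Composition factors}\label{sec:JH}

The aim of this section is Theorem~\ref{intro:JH}. We first show that internal compressions preserve simplicity up to nilpotent factors. The model for this statement is \cite[Theorem~3.9]{RW}, which treats normal compressions of Polish groups.

\begin{lem}\label{lem:simple}
Let $K/L$ be an internal compression of $D/E$, where $D$ has defect at most $d$.
\begin{enumerate}[(1)]
\item Suppose that $K/L$ is a non-abelian $\Omega$-composition factor, and put $S:=\ol{\com DdD E}$. Then $S$ is the least $\Omega$-invariant member of $\Norm(D)$ properly containing $E$. Moreover, $S/E$ is a non-abelian $\Omega$-composition factor, and $K/L$ is an internal compression of it.
\item Suppose that $D/E$ is a non-abelian $\Omega$-composition factor, and let $Z/L$ be the center of $K/L$. Then $K/Z$ is a non-abelian $\Omega$-composition factor and an internal compression of $D/E$.
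\end{enumerate}
\end{lem}

\begin{proof}
We use Notation~\ref{not:compression}.

(1) If $X\in\Norm(H)$ is non-trivial and $\Omega$-invariant, then $X^+=Q$, so $X\ge S/E$ by Lemma~\ref{lem:compression}. By Lemma~\ref{lem:basic}(1), $S/E$ is dense in $Q$. Hence $S/E$ is non-abelian, $S$ has the stated minimality, and $K/L$ is an internal compression of $S/E$. Minimality implies that $S/E$ is topologically perfect. Now repeat the argument with $S$ in place of $D$. Every non-trivial closed $\Omega$-invariant normal subgroup of $S/E$ contains a term of the lower central series of $S/E$, and so equals $S/E$.

(2) Let $Y\in\Norm(Q)$ be proper and $\Omega$-invariant. Then $Y^-\neq H$, so $Y^-$ is trivial, and $\com YdQ=\triv$ by Lemma~\ref{lem:compression}. The group $Q$ is topologically perfect because $H$ is, so $Y$ is central by Lemma~\ref{lem:basic}(4). Since $H$ is centerless, $D\cap Z=E$. Both assertions follow.
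\end{proof}

\subsection{Covering subgroups}

A subnormal factor has no centralizer in the ambient group. In its place we use the family of subgroups that cover the factor, in the spirit of Wielandt's work on subnormal subgroups \cite{Wi} and of \cite[Lemma~7.10]{RW}.

\begin{defn}
An admissible subgroup $N$ \textbf{covers} the non-abelian $\Omega$-composition factor $K/L$ if $N\cap K\nleq L$, or equivalently, if $N\cap K$ has dense image in $K/L$.
\end{defn}

\begin{lem}\label{lem:filter}
If $N$ and $M$ cover $K/L$, then so does $N\cap M$.
\end{lem}

\begin{proof}
Choose a chain $M\cap K=M_r\normal\dots\normal M_0=K$. Each $M_j$ has dense image in $K/L$. We show by induction that $N\cap M_j$ does too; for $j=0$ this is the hypothesis on $N$. Suppose that $J:=N\cap M_j$ has dense image, and let $d$ bound its defect. Since $J$ normalizes $M_{j+1}$, we have $\com{M_{j+1}}{d}{J}\le N\cap M_{j+1}$. The left side has dense image by Lemma~\ref{lem:basic}(1).
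\end{proof}

\begin{prop}\label{prop:linked}
For non-abelian $\Omega$-composition factors $K_1/L_1$ and $K_2/L_2$, the following are equivalent:
\begin{enumerate}[(1)]
\item the factors are linked;
\item the factors are covered by the same admissible subgroups;
\item $K_2$ covers $K_1/L_1$ and $L_2$ does not.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D:=K_1\cap K_2$, $E_1:=D\cap L_1=K_2\cap L_1$ and $E_2:=D\cap L_2=K_1\cap L_2$.

$(1)\Rightarrow(2)$. If $N$ covers $K_1/L_1$, then so does $N\cap D$ by Lemma~\ref{lem:filter}. Thus $N\cap D\nleq E_1=E_2$, and $N$ covers $K_2/L_2$. The converse holds by symmetry.

$(2)\Rightarrow(3)$. This holds because $K_2$ covers $K_2/L_2$ and $L_2$ does not.

$(3)\Rightarrow(1)$. The hypothesis says that $E_2\le E_1<D$. Hence $D$ has dense image in both factors, and $K_2/L_2$ is an internal compression of $D/E_2$. If $E_1\neq E_2$, then $D/E_1$ is nilpotent by Lemma~\ref{lem:simple}(1). This is impossible, since $D/E_1$ is dense in the non-trivial topologically perfect group $K_1/L_1$. Thus $E_1=E_2$.
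\end{proof}

Linking is therefore an equivalence relation on non-abelian $\Omega$-composition factors. A closed normal subgroup covers a non-abelian chief factor exactly when it does not centralize it. For $\Omega=G$, condition (2) thus says that the two centralizers are equal. Together with Theorem~\ref{thm:RW}(1), this proves Theorem~\ref{intro:JH}(1).

\subsection{The Jordan--H\"older theorem}

\begin{proof}[Proof of Theorem~\ref{intro:JH}(2) and (3)]
There is a unique $i$ such that $G_{i+1}$ covers $K/L$ and $G_i$ does not. If an $\Omega$-composition factor $A/B$ is linked to $K/L$, then it is non-abelian, and by Proposition~\ref{prop:linked}, $A$ covers $K/L$ while $B$ does not. Hence no other index can occur in (2).

The factor $K/L$ is an internal compression of $(K\cap G_{i+1})/E$, where $E:=L\cap G_{i+1}$. Lemma~\ref{lem:simple}(1) provides a non-abelian $\Omega$-composition factor $S/E$ linked to $K/L$, with $S\le K\cap G_{i+1}$. Put
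\[
A:=\ol{G_iS}\qquad\text{and}\qquad B_0:=\ol{G_iE}.
\]
These groups are admissible, and $G_i\le B_0\normal A\le G_{i+1}$. Since $G_i$ does not cover $K/L$, we have $G_i\cap S\le E$. If $d$ bounds the defect of $S$, then Lemmas~\ref{lem:key} and \ref{lem:basic}(2) give
\[
\com{B_0}{d}{S}\le\ol{(G_i\cap S)E}=E.
\]
As $S/E$ is centerless, Lemma~\ref{lem:basic}(3) yields $B_0\cap S=E$. Thus $A/B_0$ is an internal compression of $S/E$. Let $B/B_0$ be its center. By Lemma~\ref{lem:simple}(2), $A/B$ is a non-abelian $\Omega$-composition factor linked to $S/E$, and hence to $K/L$. This proves (2).

If $(G_i)$ is an $\Omega$-composition series, then necessarily $A=G_{i+1}$ and $B=G_i$. Given two $\Omega$-composition series, each non-abelian factor of either one is therefore linked to exactly one factor of the other. This proves (3).
\end{proof}

\begin{cor}
Suppose that $G$ has an $\Omega$-composition series. Then every $\Omega$-series has a refinement whose non-abelian factors are $\Omega$-composition factors, and these correspond bijectively, by linking, to the non-abelian factors of the composition series.
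\end{cor}

\begin{proof}
A composition series has no proper refinement. By Theorem~\ref{intro:schreier}, it therefore suffices to refine a factor $K_2/L_2$ that is linked to a non-abelian $\Omega$-composition factor $K_1/L_1$. Both are internal compressions of some $D/E$. Take $S$ as in Lemma~\ref{lem:simple}(1) and put $K':=\ol{SL_2}\normal K_2$. Then $K_2/K'$ is nilpotent, since $D/S$ has dense image in it. By Lemma~\ref{lem:simple}(2), the quotient of $K'/L_2$ by its center is an $\Omega$-composition factor linked to $S/E$, and hence to $K_1/L_1$.
\end{proof}

\section{Chief blocks of linked factors}\label{sec:invariance}

Linked factors are internal compressions of a common factor, and the type of a topologically characteristically simple group is determined by its poset of minimally covered blocks. Theorem~\ref{intro:type} therefore follows from the next result and Lemma~\ref{lem:monolith}. For normal compressions of Polish groups, the corresponding statements are \cite[Theorem~8.7 and Proposition~8.14]{RW}.

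\begin{thm}
In Notation~\ref{not:compression}, the map $C\mapsto C^-$ is an order isomorphism $\mc C(Q)\to\mc C(H)$. The block of $Q$ with centralizer $C$ is minimally covered if and only if the block of $H$ with centralizer $C^-$ is.
\end{thm}

\begin{proof}
Let $C\in\mc C(Q)$ have monolith $M/C$. For $X\in\Norm(H)$ and $Y\in\Norm(Q)$, we have
\begin{equation}\label{eq:adjoint}
X\le C^-\iff X^+\le C\qquad\text{and}\qquad Y^-\le C^-\iff Y\le C.
\end{equation}
Only one implication needs proof. If $Y^-\le C^-$, then $\com YdQ\le C$ by Lemma~\ref{lem:compression}, and so $Y\le C$ because $Q/C$ is centerless.

\emph{The map is an order embedding.} Suppose that $X\in\Norm(H)$ properly contains $C^-$; for example, $H$ does. Then $M\le\ol{CX^+}$, and $\com CdQ\le(C^-)^+\le X^+$. Lemma~\ref{lem:key} gives $\com MdQ\le X^+$, and therefore
\[
R:=\com{M}{2d}{H}\le\com{X^+}{d}{H}\le X.
\]
The group $R$ does not depend on $X$, and it has dense image in $M/C$ by Lemma~\ref{lem:basic}(1). The intersection of all such $X$ is thus non-abelian modulo $C^-$. Hence $C^-\in\mc C(H)$. By \eqref{eq:adjoint}, the map preserves and reflects inclusion.

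\emph{The map is surjective.} Let $C_0\in\mc C(H)$ have monolith $M_0/C_0$. Since $\com{C_0^+}{d}{H}\le C_0$ and $H/C_0$ is centerless, we have $C_0^+\cap H=C_0$. Put $C:=\CC_Q(M_0^+/C_0^+)$. Then $C_0\le C^-$ and $[C^-,M_0]\le C_0^+\cap H=C_0$, so $C^-=C_0$.

Let $Y\in\Norm(Q)$ properly contain $C$, and suppose that $Y^-=C_0$. Then $\com{Y}{d}{M_0^+}\le C_0^+$ by Lemma~\ref{lem:compression}. The group $M_0^+/C_0^+$ is topologically perfect, so Lemma~\ref{lem:basic}(4) gives $Y\le C$, a contradiction. Thus $Y^->C_0$, and $Y\ge M_0$. It follows that $\ol{M_0C}/C$ is the least non-trivial closed normal subgroup of $Q/C$. It contains a copy of $M_0/C_0$, so $C\in\mc C(Q)$.

\emph{Minimal covering is preserved.} Fix $C\in\mc C(Q)$ and put
\[
Y_0:=\bigcap\{Y\in\Norm(Q)\mid Y\nleq C\},\qquad X_0:=\bigcap\{X\in\Norm(H)\mid X\nleq C^-\}.
\]
We must show that $Y_0\le C$ if and only if $X_0\le C^-$. If $Y\nleq C$, then $X_0\le Y^-$ by \eqref{eq:adjoint}. If $X\nleq C^-$, then $Y_0\le X^+$, and so $\com{Y_0}{d}{H}\le X$. Hence
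\[
\com{Y_0}{d}{H}\le X_0\le Y_0.
\]
Thus $Y_0\le C$ implies $X_0\le C^-$. Conversely, $X_0\le C^-$ implies $\com{Y_0}{d}{Q}\le C$ by density, and then $Y_0\le C$ because $Q/C$ is centerless.
\end{proof}

\section{The poset of chief blocks}

We now prove Theorems~\ref{intro:converse} and \ref{intro:universal}, beginning with the restrictions imposed by a countable base.

\begin{prop}\label{prop:countable}
Let $G$ be a second countable topological group.
\begin{enumerate}[(1)]
\item $\mf B_G$ embeds in $(\mc P(\Nb),\subseteq)$.
\item $\mf B_G$ is a countable union of antichains.
\item $\mf B_G^{\min}$ is countable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(U_n)_{n\in\Nb}$ be a base of open sets, and identify $\mf B_G$ with $\mc C(G)$. The map $C\mapsto\{n\mid U_n\cap C\neq\emptyset\}$ is an embedding, which proves (1).

Let $\mc C_n$ consist of those $C\in\mc C(G)$, with monolith $M/C$, such that $U_n$ meets $M$ but not $C$. Since $C$ is closed and $M>C$, these sets cover $\mc C(G)$. If $C\in\mc C_n$ and $C<C'\in\mc C(G)$, then $C'$ contains $M$ and so meets $U_n$. Thus $\mc C_n$ is an antichain, proving (2).

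If the block with centralizer $C$ is minimally covered, let $N_0$ be the least closed normal subgroup not contained in $C$. Choose $U_n$ meeting $N_0$ but not $C$. Then $C$ is the largest closed normal subgroup disjoint from $U_n$. Hence $n$ determines $C$, proving (3).
\end{proof}

\subsection{Groups generated along antichains}

Let $S:=\Alt(\Delta)$, where $\Delta:=\{0,1,2,3,4\}$, and let $P$ be a non-empty poset. Write $\up p:=\{q\mid q\ge p\}$ and $\dn p:=\{q\mid q\le p\}$. For an antichain $A\subseteq P$ and $s\in S$, define a map $s_A$ on $\Delta^P$ by
\[
(s_Ax)_p:=\begin{cases}s(x_p)&\text{if $p\in A$ and $x_q=0$ for all $q>p$,}\\ x_p&\text{otherwise.}\end{cases}
\]
No coordinate strictly above a point of $A$ is changed, so $s\mapsto s_A$ is an action of $S$.

Let $\mc A$ be a countable family of antichains with union $P$. Let $O$ be the orbit of the zero function under the group generated by all $s_A$ with $s\in S$ and $A\in\mc A$, and let $W=W(\mc A)$ be the permutation group induced on $O$. It is generated by the images $S_A$ of $S$, so it is countable and perfect. We give it the discrete topology. When $\mc A$ consists of the singletons, this is a restricted wreath product over $P$, as in \cite{H62,S}. Using larger antichains allows $P$ to be uncountable while $W$ remains countable.

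For an upward-closed set $U\subseteq P$, the action of $W$ descends to the image $O_U$ of $O$ in $\Delta^U$. Let $C_p$ be the kernel of the action on $O_{\up p}$. Note that $p\le q$ implies $C_p\le C_q$.

\begin{lem}\label{lem:wreath}
For every $p\in P$ we have $C_p\in\mc C(W)$. If $p\in A\in\mc A$, then the monolith of $W/C_p$ is the normal closure of the image of $S_A$.
\end{lem}

\begin{proof}
Put $O':=O_{\up p\setminus\{p\}}$. A generator $s_B$ with $p\notin B$ does not change the coordinate $p$. A generator $s_B$ with $p\in B$ acts on $\Delta\times O'$ as $s$ on the fiber over $0$, and trivially on the other fibers. Hence $O_{\up p}=\Delta\times O'$, and $W/C_p$ is a subgroup of $S^{O'}\rtimes\Sym(O')$ that is transitive on $O'$. The normal closure of the image of $S_A$ is $\bigoplus_{O'}S$. This is a non-abelian minimal normal subgroup with trivial centralizer, so it lies in every non-trivial normal subgroup.
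\end{proof}

\subsection{A converse to the trichotomy}\label{sec:converse}

Normal subgroups of generalized wreath products were studied in \cite{S}. We include a proof of the description that we need.

\begin{lem}\label{lem:lattice}
Suppose that $P$ is countable and $\mc A$ is the set of singletons. For downward-closed $D\subseteq P$, let $W_D$ be the kernel of the action of $W$ on $O_{P\setminus D}$. Then $D\mapsto W_D$ is an order isomorphism onto $\Norm(W)$. Moreover, $\mf B_W=\mf B_W^{\min}\cong P$.
\end{lem}

\begin{proof}
Write $S_p$ for $S_{\{p\}}$. The group $W_D$ consists of the elements that change no coordinate outside $D$. Hence $D\mapsto W_D$ preserves intersections, $C_p=W_{P\setminus\up p}$, and $S_p\le W_D$ if and only if $p\in D$. The group $\langle S_p\mid p\notin D\rangle$ changes no coordinate in $D$, so it meets $W_D$ trivially. It follows that $W_D$ is the normal closure of the groups $S_p$ with $p\in D$.

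Let $N\normal W$ and put $D:=\{p\mid N\nleq C_p\}$. This set is downward-closed, and $N\le\bigcap_{p\notin D}C_p=W_D$. To prove equality, fix $p\in D$. The normal subgroup $N$ acts non-trivially on the transitive $W$-set $O_{\up p}$, so some $g\in N$ moves $0\in O_{\up p}$. For $q<p$, the group $S_q$ moves only functions that vanish on $\up p$. Thus $S_q$ and $gS_qg\inv$ have disjoint supports, and they commute. The image of $S_q$ in $W/N$ is then abelian, hence trivial. We conclude that $W_{\dn p\setminus\{p\}}\le N$.

Now $W_{\dn p}\cap C_p=W_{\dn p\setminus\{p\}}$, so by Lemma~\ref{lem:wreath}, $W_{\dn p}/W_{\dn p\setminus\{p\}}$ is a chief factor with centralizer $C_p$. As $N$ does not centralize it, $W_{\dn p}\le N$. Hence $N=W_D$.

A downward-closed set $D$ has a least downward-closed proper superset exactly when $P\setminus D$ has a least element. Therefore $\mc C(W)=\{C_p\mid p\in P\}$, and $C_p\le C_q$ if and only if $p\le q$. Finally, $W_{\dn p}$ is the least normal subgroup not contained in $C_p$, so every block is minimally covered.
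\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:converse}]
The implication $(3)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(2)$ follows from Proposition~\ref{prop:countable}(3) and Theorem~\ref{thm:RW}(2).

Assume (2). If $P$ is empty, take $W$ of order two. Otherwise take $W$ as in Lemma~\ref{lem:lattice}. Each $\alpha\in\Aut(P)$ permutes the coordinates of $\Delta^P$ and induces an automorphism of $W$ that sends $W_D$ to $W_{\alpha(D)}$. By (2), the only $\Aut(P)$-invariant downward-closed sets are $\emptyset$ and $P$. Hence $W$ is characteristically simple, and (3) holds.
\end{proof}

\subsection{Universality}\label{sec:universal}

To pass to two generators, we use the wreath product embedding of Neumann--Neumann \cite{NN} and Hall \cite{H61}.

\begin{lem}\label{lem:two}
If $W$ is a countable perfect discrete group, then $\mf B_W$ embeds in $\mf B_{F_2}$.
\end{lem}

\begin{proof}
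List the elements of $W$ as $g_1,g_2,\dots$, and define $f\in W^{\Zb}$ by $f(2^i)=g_i$ for $i\ge1$ and $f(n)=1$ otherwise. Let $t$ be the shift and put $\Gamma:=\langle f,t\rangle\le W^{\Zb}\rtimes\langle t\rangle$. For $i\neq j$, the supports of the translates $n\mapsto f(n+2^i)$ and $n\mapsto f(n+2^j)$ meet at most in $0$. Their commutator takes the value $[g_i,g_j]$ at $0$ and is trivial elsewhere. As $W$ is perfect, $\Gamma$ contains $\bigoplus_{\Zb}W$.

Let $K/L$ be a non-abelian chief factor of $W$ with centralizer $C$. Suppose that $N\normal\Gamma$ and $\bigoplus L<N\le\bigoplus K$. Taking commutators with a suitable coordinate copy of $W$ shows that $N$ meets that copy in a subgroup larger than $L$, hence in $K$. Applying the shift gives $N=\bigoplus K$. Thus $\bigoplus K/\bigoplus L$ is a non-abelian chief factor of $\Gamma$, and its centralizer is $\Gamma\cap C^{\Zb}$. Since $\Gamma\ge\bigoplus W$, the map $C\mapsto\Gamma\cap C^{\Zb}$ embeds $\mc C(W)$ in $\mc C(\Gamma)$. Taking preimages under a surjection $F_2\to\Gamma$ embeds $\mc C(\Gamma)$ in $\mc C(F_2)$.
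\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:universal}]
The implication $(3)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(2)$ follows from Proposition~\ref{prop:countable}.

Assume (2), with $P$ non-empty. Fix an embedding $e:P\to\mc P(\Nb)$ and antichains $A_m$, $m\in\Nb$, with union $P$. Let $\mc A$ consist of the sets $A_m$ and
\[
A_{m,k}:=\{r\in A_m\mid k\notin e(r)\}\qquad(m,k\in\Nb),
\]
and put $W:=W(\mc A)$. By Lemma~\ref{lem:wreath}, $p\mapsto C_p$ is an order-preserving map from $P$ to $\mc C(W)$.

Suppose that $p\nleq q$. Choose $k\in e(p)\setminus e(q)$ and $m$ with $q\in A_m$. The antichain $A:=A_{m,k}$ contains $q$ and is disjoint from $\up p$. Hence $S_A\le C_p$ and $S_A\nleq C_q$, so $C_p\nleq C_q$. Thus $P$ embeds in $\mf B_W$, and Lemma~\ref{lem:two} gives (3).
\end{proof}

\section{An example}\label{sec:example}

We show that Theorems~\ref{intro:schreier} and \ref{intro:JH}(3) fail if abelian factors are included, and also if linking is replaced by isomorphism. The construction combines two topologically simple groups of the kind introduced by Willis \cite{W07}; compare the quasi-products in \cite{CM}.

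Let $V:=\Nb\times\Zb/2\Zb$, and let the compact group $K:=(\Zb/2\Zb)^{\Nb}$ act on $V$ by $k.(n,i):=(n,i+k_n)$. We regard permutations of $V$ as linear maps of the vector space with basis $V$ over the field of two elements. Let $A_1$ be the group of finitely supported even permutations of $V$. Let $A_2$ be the union of the general linear groups on the spans of finite subsets of $V$, each acting trivially on the other basis vectors. Then $A_1\le A_2$ are countable non-abelian simple groups. We give them the discrete topology; $K$ acts continuously on each by conjugation.

Put $J_i:=K\cap A_i$. Then $J_2$ is the group of finitely supported elements of $K$, the group $J_1$ has index two in $J_2$, and both are dense in $K$. The centralizer of $A_i$ in $A_iK$ is trivial. Indeed, if $a\in A_i$ and $k\in K\setminus J_2$, then $ak$ fails to commute with a suitable $3$-cycle supported away from $a$. If $k\in J_2$, then $ak$ is a finitely supported permutation (for $i=1$) or lies in $A_2$ (for $i=2$), and so centralizes $A_i$ only if it is trivial.

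The subgroup $Z_i:=\{(k\inv,k)\mid k\in J_i\}$ of $A_i\rtimes K$ is discrete and central, and $T_i:=(A_i\rtimes K)/Z_i$ is abstractly isomorphic to $A_iK$. In $T_i$, the group $K$ is open, and $A_i$ is a dense simple normal subgroup with trivial centralizer. Hence $T_i$ is non-discrete and topologically simple.

Now set
\[
G:=\big((A_1\times A_2)\rtimes K\big)/R,\qquad\text{where } R:=\{(k\inv,k\inv,k)\mid k\in J_1\}.
\]
The subgroup $R$ is central. Each $A_iR$ meets the open subgroup $K$ trivially, so it is discrete and closed. Thus $G$ is a totally disconnected locally compact Polish group, in which $A_1$ and $A_2$ embed as discrete normal subgroups. We have $G/A_2\simeq T_1$, while $G/A_1$ has a central subgroup $Z/A_1\simeq J_2/J_1$ with $G/Z\simeq T_2$. Consequently
\[
\triv<A_2<G\qquad\text{and}\qquad\triv<A_1<Z<G
\]
are composition series, and also chief series. Their factors are $A_2,T_1$ and $A_1,\Zb/2\Zb,T_2$ respectively.

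Only the second series has an abelian factor. Moreover, $A_2$ is not isomorphic as a topological group to any factor of the second series. It is infinite and discrete, so the only candidate is $A_1$. Every element of $A_1$ is conjugate to its inverse, whereas $A_2$ contains an element with minimal polynomial $(x+1)(x^3+x+1)$, whose inverse has minimal polynomial $(x+1)(x^3+x^2+1)$. The bijection of Theorem~\ref{intro:JH}(3) pairs $A_1$ with $T_1$ and $A_2$ with $T_2$.

\end{document}
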